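\documentclass[draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof for MSR codes with subpacketization $2^{n/3}$ and $k+1$ helper nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Li, Hu and Ye (arXiv:2208.04159) constructed $(n,k)$ Minimum Storage Regenerating (MSR) codes with $d=k+1$ helper nodes, subpacketization $2^{\lceil n/3\rceil}$ and linear field size for all $n\ge k+2$. We give a short, self-contained proof of their result, for the same code and under the same condition on its parameters. The proof uses an erasure locator polynomial with matrix coefficients, obtained as a Kronecker product of $2\times2$ polynomials, one for each group of three nodes. The MDS property and the optimal repair property both follow from the linear recurrence that such a locator defines. No induction over groups and no determinant evaluation beyond the $2\times 2$ case is needed, apart from the invertibility of ordinary Vandermonde matrices.
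\end{abstract}

\section{Introduction}\label{sect:intro}

\IEEEPARstart{T}{he} repair problem for MDS codes goes back to Dimakis et al.~\cite{Dimakis10}. An $(n,k)$ MDS array code stores $k\ell$ symbols of a finite field $\F$ on $n$ nodes, each holding $\ell$ symbols, so that any $k$ nodes determine the data. The number $\ell$ is the subpacketization, and we write $r=n-k$. By the cut-set bound of \cite{Dimakis10}, rebuilding one node from $d$ helper nodes requires a download of at least $d\ell/(d-k+1)$ symbols. The code is a Minimum Storage Regenerating (MSR) code if this amount suffices for every failed node and every set of $d$ helpers. For $d=k+1$, this is achieved when each helper sends $\ell/2$ symbols.

Wang, Tamo and Bruck~\cite{Wang16} obtained subpacketization $2^{k/3}$ for $n=k+2$, with optimal repair of the systematic nodes. Wang, Li, Hu and Ye~\cite{WLHY} then constructed MSR codes with $d=k+1$ and $\ell=2^{\lceil n/3\rceil}$ for all $n\ge k+2$. Their proof of the MDS property brings the erasure pattern into a canonical form and runs through seven cases, the first of which requires the factorization of a determinant of exponential size. The simplest later argument that we know for these parameters is due to Li, Wang, Hu and Ye~\cite{LWHY}, who treat every $d$. They reduce the MDS property to conditions inside the groups of nodes by an inductive block triangularization. Each step eliminates one group, and one has to show that every other group keeps its form up to column operations. This rests on the invertibility of an auxiliary matrix $F(x)$ at all the remaining evaluation points \cite[Lemmas~2 and~3]{LWHY}. In both papers, repair is handled by extending the MDS argument to further auxiliary codes.

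In this paper, we prove the result of \cite{WLHY} without eliminating any unknowns. Given $r$ erased nodes, we write down a monic matrix polynomial of degree $r$ that annihilates them. The syndrome sequence then satisfies a linear recurrence of order $r$. Its first $r$ terms are zero by the parity checks, so all of its terms are zero, and an ordinary Vandermonde matrix finishes the proof. The polynomial is a Kronecker product with one factor per group. Each factor has to annihilate its own group, and its behavior at the evaluation points of other groups plays no role. This is why the induction and the invertibility lemmas of \cite{LWHY} are not needed. For repair, we replace one factor by a scalar polynomial.

Finally, we record where the ingredients come from. The code, the downloaded symbols, and the two quadratics in Lemma~\ref{lm:local} are those of \cite{WLHY}. Describing nodes by their eigenspaces goes back to \cite{Wang16}. The reduction to conditions inside groups is the idea of \cite{LWHY}, whose matrix $F(x)$ is the counterpart of one of our factors. Erasure locators are classical for BCH and Reed--Solomon codes~\cite{Forney65}, and so is the link between monic matrix polynomials and block Vandermonde matrices~\cite{DTW76}. Block Vandermonde matrices were used for MSR codes by Ye and Barg~\cite{Ye16} when all blocks commute, and by Li, Tang and Song~\cite{LTS26} when each block fails to commute with at most one other. Neither criterion covers the present code, whose groups consist of three pairwise noncommuting blocks. Our contribution is to combine the groups into a single locator and to read off both properties from its recurrence. No result of these papers is used in the proof.

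\section{Code construction}\label{construction}

Let $k\ge1$, $n\ge k+2$, $m=\lceil n/3\rceil$ and $\ell=2^m$. We identify $\F^\ell$ with $\F^2\otimes\dots\otimes\F^2$. The factors occupy positions $m-1,\dots,0$ from left to right, so position $i$ corresponds to the $i$th binary digit of a coordinate index. The nodes are numbered $0,\dots,n-1$, and node $j$ belongs to group $\lfloor j/3\rfloor$. The last group is incomplete if $3\nmid n$. We call $2j$ and $2j+1$ the \emph{indices} of node $j$, so an index $s$ belongs to group $\lfloor s/6\rfloor$.

Let $\lambda_0,\dots,\lambda_{2n-1}$ be distinct elements of $\F$ such that, for every complete group $i$,
\begin{equation}\label{eq:cond}
\frac{(\lambda_{6i+1}-\lambda_{6i+3})(\lambda_{6i+1}-\lambda_{6i+5})}{(\lambda_{6i+1}-\lambda_{6i})(\lambda_{6i+1}-\lambda_{6i+4})}
\neq
\frac{(\lambda_{6i+2}-\lambda_{6i+3})(\lambda_{6i+2}-\lambda_{6i+5})}{(\lambda_{6i+2}-\lambda_{6i})(\lambda_{6i+2}-\lambda_{6i+4})}.
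\end{equation}
To the nodes of group $i$ we attach the matrices
\[
T_{3i}=\begin{bmatrix}\lambda_{6i}&\lambda_{6i}-\lambda_{6i+1}\\0&\lambda_{6i+1}\end{bmatrix},\quad
T_{3i+1}=\begin{bmatrix}\lambda_{6i+2}&0\\\lambda_{6i+3}-\lambda_{6i+2}&\lambda_{6i+3}\end{bmatrix},\quad
T_{3i+2}=\begin{bmatrix}\lambda_{6i+4}&0\\0&\lambda_{6i+5}\end{bmatrix}.
\]
The code $\mathcal C$ consists of all $(C_0,\dots,C_{n-1})\in(\F^\ell)^n$ with
\begin{equation}\label{eq:pc}
\sum_{j=0}^{n-1}\big(I_2\otimes\dots\otimes T_j^t\otimes\dots\otimes I_2\big)C_j=\mathbf 0,\qquad 0\le t<r,
\end{equation}
where $T_j^t$ is in position $\lfloor j/3\rfloor$. The power $T_j^t$ is obtained from $T_j$ by replacing each $\lambda_s$ with $\lambda_s^t$ (where $0^0=1$). Hence \eqref{eq:pc} is exactly the system of parity checks in \cite[Section~II]{WLHY}.

\begin{theorem}\label{thm:main}
Elements $\lambda_0,\dots,\lambda_{2n-1}$ as above exist whenever $|\F|\ge 2n$. For every such choice, $\mathcal C$ is an $(n,k)$ MSR code with $d=k+1$ and $\ell=2^{\lceil n/3\rceil}$. That is:
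\begin{enumerate}
\item[(i)] $\mathcal C$ has dimension $k\ell$, and any $k$ nodes determine the codeword;
\item[(ii)] every node can be recovered from any $k+1$ other nodes by downloading $\ell/2$ symbols from each of them.
\end{enumerate}
\end{theorem}

The field size stated in \cite{WLHY} for $3\mid n$ is $|\F|\ge 2n+1$. This is the same requirement, since $2n$ is then not a prime power. The following lemma proves the first sentence of the theorem. Parts (i) and (ii) are proved in Sections~\ref{MDS} and~\ref{repair}.

\begin{lemma}\label{lm:choice}
Any six distinct elements of $\F$ can be labeled $\lambda_{6i},\dots,\lambda_{6i+5}$ so that \eqref{eq:cond} holds.
\end{lemma}
\begin{proof}
Take $i=0$ and choose $\lambda_1,\lambda_2$ arbitrarily. The four ratios $\rho_s=(\lambda_1-\lambda_s)/(\lambda_2-\lambda_s)$, $s\in\{0,3,4,5\}$, are distinct and nonzero, and \eqref{eq:cond} says that $\rho_0\rho_4\ne\rho_3\rho_5$. Four distinct elements cannot all have the same square, so we can label them with $\rho_0^2\neq\rho_3^2$. Then $\rho_0\rho_4=\rho_3\rho_5$ and $\rho_0\rho_5=\rho_3\rho_4$ cannot both hold, as their product would give $\rho_0^2=\rho_3^2$. So \eqref{eq:cond} holds, after exchanging $\lambda_4$ and $\lambda_5$ if necessary.
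\end{proof}

We will work with the parity checks in terms of eigenvectors. Put
\[
v_{6i}=v_{6i+4}=\begin{bmatrix}1\\0\end{bmatrix},\qquad
v_{6i+1}=v_{6i+2}=\begin{bmatrix}1\\-1\end{bmatrix},\qquad
v_{6i+3}=v_{6i+5}=\begin{bmatrix}0\\1\end{bmatrix}.
\]
Then $T_jv_s=\lambda_sv_s$ for both indices $s$ of node $j$. These three vectors are pairwise independent. Each node uses two of them and omits the third, and different nodes of a group omit different vectors. Let
\[
W_s=\F^2\otimes\dots\otimes\langle v_s\rangle\otimes\dots\otimes\F^2,
\]
with the line $\langle v_s\rangle$ in position $\lfloor s/6\rfloor$. Since $\F^\ell=W_{2j}\oplus W_{2j+1}$, we can write $C_j=c_{2j}+c_{2j+1}$ uniquely with $c_s\in W_s$, and \eqref{eq:pc} becomes
\begin{equation}\label{eq:pc2}
\sum_{s=0}^{2n-1}\lambda_s^t\,c_s=\mathbf 0,\qquad 0\le t<r.
\end{equation}

A square matrix polynomial is \emph{monic} if its leading coefficient is the identity matrix. Ordinary products and Kronecker products of monic polynomials are monic, and their degrees add.

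\section{A concrete example}\label{example}

This section only illustrates the method, and the proof does not depend on it. Take $n=9$, $k=5$, $\F=\F_{19}$ and $\lambda_s=s$, so that $r=4$ and $\ell=8$. In every group the two sides of \eqref{eq:cond} are $-8/3$ and $-3/4$, which are different in $\F_{19}$.

\subsection{MDS property}

Suppose that a codeword vanishes outside the nodes $0,1,2,5$. Define
\[
P_0(x)=\begin{bmatrix}x-9&-16\\-6&x-13\end{bmatrix}
\begin{bmatrix}x(x-4)&0\\0&(x-3)(x-5)\end{bmatrix},\qquad
P_1(x)=\begin{bmatrix}x-10&0\\0&x-11\end{bmatrix}.
\]
We have $P_0(s)v_s=\mathbf 0$ for $0\le s\le5$. The diagonal factor takes care of $s=0,3,4,5$, and the linear factor takes care of $s=1,2$. Also $P_1(s)v_s=\mathbf 0$ for $s=10,11$. Thus $P=I_2\otimes P_1\otimes P_0$ is monic of degree $4$ and $P(s)c_s=\mathbf 0$ for all $s$. The sequence $\sum_s s^tc_s$, $t\ge0$, therefore satisfies a recurrence of order $4$. It begins with four zeros, so it is identically zero, and this forces every $c_s$ to be zero.

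\subsection{Optimal repair bandwidth for single node failure}

To repair node $0$ from the nodes $2,3,4,6,7,8$, each helper $h$ sends $C_h(0),C_h(2),C_h(4),C_h(6)$. These symbols form the vector $\Phi C_h$, where $\Phi=I_2\otimes I_2\otimes[1\ \ 0]$. If all downloads are zero, then $\Phi c_s$ can be nonzero only for $s=0,1,2,10,11$. The same reasoning as above, with the monic polynomial $x(x-1)(x-2)\,I_2\otimes P_1(x)$ of degree $4$, gives $\Phi c_0=\Phi c_1=\mathbf 0$, and hence $C_0=\mathbf 0$. So the downloads determine $C_0$.

\section{MDS property}\label{MDS}

The first lemma is the erasure locator argument, with matrix coefficients.

\begin{lemma}\label{lm:locator}
Let $c_0,\dots,c_{2n-1}\in\F^N$ satisfy \eqref{eq:pc2}. If there is a monic $N\times N$ matrix polynomial $P$ of degree $r$ with $P(\lambda_s)c_s=\mathbf 0$ for all $s$, then $c_s=\mathbf 0$ for all $s$.
\end{lemma}
\begin{proof}
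Write $P(x)=x^rI_N+\sum_{e<r}x^eB_e$ and $y_t=\sum_s\lambda_s^tc_s$. For every $t\ge0$,
\[
y_{t+r}+\sum_{e<r}B_e\,y_{t+e}=\sum_s\lambda_s^t\,P(\lambda_s)c_s=\mathbf 0 .
\]
Since $y_0=\dots=y_{r-1}=\mathbf 0$, it follows that $y_t=\mathbf 0$ for all $t\geq 0$. The Vandermonde matrix $(\lambda_s^t)_{0\le t,s<2n}$ is invertible, so every $c_s$ is zero.
\end{proof}

The second lemma supplies a locator for a single group.

\begin{lemma}\label{lm:local}
Let $E$ be a set of nodes in one group. There is a monic $2\times2$ matrix polynomial $P$ of degree $|E|$ such that $P(\lambda_s)v_s=\mathbf 0$ for every index $s$ of a node in $E$.
\end{lemma}
\begin{proof}
If $E$ is empty, take $P=I_2$. If $E=\{j\}$, take $P(x)=xI_2-T_j$.

In the other two cases we find a monic $D$ of degree $|E|-1$ such that the vector $w_s=D(\lambda_s)v_s$ is zero for all the indices in question except two, say $a$ and $b$, while $w_a$ and $w_b$ are independent. Then there is a matrix $S$ with $Sw_a=\lambda_aw_a$ and $Sw_b=\lambda_bw_b$, and $P(x)=(xI_2-S)D(x)$ is as required.

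If $E=\{j,h\}$, take $D(x)=xI_2-T_j$, and let $a,b$ be the indices of node $h$. The two nodes share an eigenvector, say $v_a$. The matrices $D(\lambda_a)$ and $D(\lambda_b)$ are invertible and preserve the line $\langle v_a\rangle$. Hence $w_a$ spans this line, and $w_b$ lies outside it because $v_b$ does.

If $E$ is a complete group, we omit the offset $6i$ from the indices and take $D=\diag(g_0,g_1)$, where
\[
g_0(x)=(x-\lambda_0)(x-\lambda_4),\qquad g_1(x)=(x-\lambda_3)(x-\lambda_5).
\]
Then $w_0=w_3=w_4=w_5=\mathbf 0$, and $w_s=(g_0(\lambda_s),-g_1(\lambda_s))^T$ for $s=1,2$. These two vectors are independent because \eqref{eq:cond} says that $g_1(\lambda_1)/g_0(\lambda_1)\ne g_1(\lambda_2)/g_0(\lambda_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Consider a codeword that vanishes outside a set $E$ of $r$ nodes. Let $P_i$ be the polynomial given by Lemma~\ref{lm:local} for the nodes of $E$ in group $i$. Then
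\[
P(x)=P_{m-1}(x)\otimes\dots\otimes P_0(x)
\]
is monic of degree $|E|=r$. If $s$ is an index of a node in $E$, then the factor of $P(\lambda_s)$ in position $\lfloor s/6\rfloor$ sends $v_s$ to zero, so $P(\lambda_s)$ vanishes on $W_s$. For all other $s$ we have $c_s=\mathbf 0$. By Lemma~\ref{lm:locator}, the codeword is zero.

Thus any $k$ nodes determine the codeword, and in particular $\dim\mathcal C\le k\ell$. Equality holds because $\mathcal C$ is defined by $r\ell$ linear equations in $n\ell$ unknowns.
\end{proof}

\section{Optimal repair bandwidth for single node failure}\label{repair}

Suppose that node $j$ in group $i$ fails. Let $\varphi$ be the row vector $[1\ \ 0]$, $[0\ \ 1]$ or $[1\ \ 1]$ according as $j=3i$, $3i+1$ or $3i+2$. It annihilates the vector omitted by node $j$ and neither of the other two. Each helper $h$ sends the $\ell/2$ symbols of $\Phi C_h$, where
\[
\Phi=I_2\otimes\dots\otimes\varphi\otimes\dots\otimes I_2
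\]
has $\varphi$ in position $i$. For an index $s$ of group $i$, the map $\Phi$ acts on $W_s$ by deleting the factor $v_s$ and multiplying by the scalar $\varphi v_s$. So it is injective on $W_s$ if $\varphi v_s\ne0$, and zero on $W_s$ otherwise. We have $\varphi v_s\neq0$ for both indices of node $j$, and for exactly one index of every other node in group $i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $k+1$ helpers. By linearity, it suffices to show that a codeword with $\Phi C_h=\mathbf 0$ for every helper $h$ has $C_j=\mathbf 0$. We will apply Lemma~\ref{lm:locator} to the vectors $\Phi c_s\in\F^{\ell/2}$, which also satisfy \eqref{eq:pc2}.

For a helper $h$ we have $\Phi c_{2h}+\Phi c_{2h+1}=\mathbf 0$, and in fact both terms are zero. If $h$ is in group $i$, this is because $\Phi$ vanishes on one of $W_{2h},W_{2h+1}$. Otherwise the two terms carry the independent vectors $v_{2h}$ and $v_{2h+1}$ in position $\lfloor h/3\rfloor$, so they lie in complementary subspaces.

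Let $E$ be the set of the $r-1$ nodes that are not helpers, and note that $j\in E$. For $i'\neq i$, let $P_{i'}$ be the polynomial given by Lemma~\ref{lm:local} for the nodes of $E$ in group $i'$. For group $i$ we use the scalar polynomial $f(x)=\prod_s(x-\lambda_s)$, where $s$ runs over those indices of the nodes of $E$ in group $i$ that have $\varphi v_s\ne0$. Node $j$ contributes two factors to $f$, and every other node of $E$ in group $i$ contributes one. Therefore
\[
P(x)=P_{m-1}(x)\otimes\dots\otimes f(x)\otimes\dots\otimes P_0(x),
\]
with $f$ in position $i$, is a monic $\frac{\ell}{2}\times\frac{\ell}{2}$ matrix polynomial of degree $|E|+1=r$. If $s$ is an index of a node in $E$, then in
\[
P(\lambda_s)\Phi=P_{m-1}(\lambda_s)\otimes\dots\otimes f(\lambda_s)\varphi\otimes\dots\otimes P_0(\lambda_s)
\]
the factor in position $\lfloor s/6\rfloor$ sends $v_s$ to zero. Hence $P(\lambda_s)\Phi c_s=\mathbf 0$ for these $s$, and we saw above that $\Phi c_s=\mathbf 0$ for all other $s$.

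Lemma~\ref{lm:locator} now gives $\Phi c_{2j}=\Phi c_{2j+1}=\mathbf 0$. Since $\Phi$ is injective on each of $W_{2j}$ and $W_{2j+1}$, we conclude that $C_j=\mathbf 0$. The total download is $(k+1)\ell/2$ symbols, which meets the cut-set bound.
\end{proof}

\end{document}
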